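\documentclass[aps,prl,twocolumn,tightenlines]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\title{Reaching the ultimate limit of magnetometry with ferromagnetic torque sensors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Levitated ferromagnets can beat the Energy Resolution Limit (ERL) $E_R\geq\hbar$ of magnetometry. This leaves open what the true limit is, and whether any sensor can reach it. We answer both questions for a static uniform field. Any apparatus of radius $R$, exposed for a time $t$ to the field and to thermal radiation, obeys a bound that we evaluate in closed form at every temperature. At zero temperature it reads $E_R\geq(16/9\pi)\,\hbar\,R^3ct/(R+ct/2)^4$. A ferromagnetic torque sensor with a modulated trap evades the mechanical standard quantum limit (SQL) and, in the small-angle model without mechanical loss, attains the bound up to a factor $(1+2R/ct)^4$. When viscous loss dominates, the same protocol attains a second exact bound, which no quantum control can improve. For a previously proposed micromagnet and $t=1$~ms, this second bound lies almost five orders of magnitude below the SQL in $E_R$.
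\end{abstract}

\maketitle

The performance of a magnetometer depends on how large it is and on how long it measures. A sensor of volume $V$ that estimates a field with variance $\delta B^2$ in a time $t$ has an energy resolution per bandwidth \cite{mitchell}:
\begin{equation}
 E_R=\frac{\delta B^2\,V\,t}{2\mu_0}. \label{ER}
\end{equation}
Several unrelated technologies level off near $E_R=\hbar$, a value known as the Energy Resolution Limit (ERL). A thermodynamic argument for it has been proposed \cite{kominis}, but it is not a general law. A spinor condensate has reached $0.075\,\hbar$ \cite{palacios} and a levitated micromagnet $0.064\,\hbar$ \cite{ahrens}.

The latter experiment followed the analysis of Vinante \textit{et al.} \cite{vinante}, who predicted that a librating hard ferromagnet can fall many orders of magnitude below the ERL. Their noise floor has two parts: the thermal torque, and the standard quantum limit (SQL) of a stationary angle readout. For a magnet with magnetic moment $\mu$, moment of inertia $I$ and librational frequency $\omega_\alpha$, the SQL torque spectrum is $2\hbar I\omega^2$ at $\omega\gg\omega_\alpha$. Averaging with the best window of length $t\ll1/\omega_\alpha$, a parabola, gives:
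\begin{equation}
 \delta B^2_{\rm SQL}=\frac{12\,\hbar I}{\mu^2t^3}. \label{SQL}
\end{equation}
As noted in Ref.~\cite{vinante}, the SQL is itself only a benchmark. Levitated magnets have since reached subfemtotesla sensitivity at room temperature \cite{sheng}, and the theory of their gyroscopic regime \cite{kimball1} has been developed further \cite{ni,kimball2}. To our knowledge, however, no sharp limit valid for all magnetometers has taken the place of the ERL.

The fluctuations of the field itself are an old candidate. Landau and Peierls \cite{landau} argued that $\delta B\gtrsim\sqrt{\mu_0\hbar/c^3}/t^2$. Bohr and Rosenfeld \cite{bohr} replied that a smeared field operator can be measured with arbitrary accuracy. Mitchell and Palacios Alvarez \cite{mitchell} obtained $E_R\gtrsim1.3\,\hbar$ from a model of repeated measurements of the zero-point field. They then rejected this estimate, arguing that a ferromagnet in equilibrium with the vacuum would not register such noise.

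In this Letter we prove that field fluctuations do limit every magnetometer, and we compute the limit exactly. We then give a protocol that takes a ferromagnetic torque sensor from the SQL down to this limit. Finally, we find the exact optimum when the magnet is subject to viscous damping. Proofs are given in the Supplemental Material.

Consider an arbitrary quantum apparatus contained in a sphere of radius $R$, with empty space around it. Prescribed sources outside the sphere produce a field $B\hat{\bm y}$, static and uniform inside. The quantized electromagnetic field is initially thermal at temperature $T\geq0$. We assume that the initial state of the apparatus is independent of $B$ and uncorrelated with the field. We also assume that the apparatus couples only to the total field inside the sphere, and only at times $0<s<t$. Nothing else is restricted: it may be nonlinear, and may use entanglement, ancillas, repeated measurements and feedback. The result is read from the apparatus, and $\delta B^2$ is the variance of any locally unbiased estimator of $B$.

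The $y$ component of the free field at the center has the one-sided spectrum:
\begin{equation}
 S(\omega)=\frac{\mu_0\hbar\,\omega^3}{3\pi c^3}\coth\frac{\hbar\omega}{2k_BT}. \label{Planck}
\end{equation}
We show that every such apparatus obeys:
\begin{equation}
 \delta B^2\geq\sigma_{\rm rad}^2(\tau)\equiv\inf_w\int_0^\infty\frac{d\omega}{2\pi}\,S(\omega)\,|\tilde w(\omega)|^2, \label{bound}
\end{equation}
where $\tau=t/2+R/c$, and $\tilde w$ is the Fourier transform of a window $w(s)$ of unit area that vanishes for $|s|\geq\tau$. The reason is that, inside the sphere and during the measurement, the signal is identical to a free magnetic-dipole wave. Such a wave is a coherent displacement of the thermal field, and no apparatus can extract more information than this state contains. The argument belongs to the purification methods of noisy metrology \cite{escher,latune}. A related reduction to smeared field measurements has been proved by Fr\"ob and Much for a scalar field \cite{frob}.

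The minimization in Eq.~(\ref{bound}) can be carried out at every temperature. With $\lambda=\pi k_BT/\hbar$ we find:
\begin{align}
 \sigma_{\rm rad}^2(\tau)&=\frac{\mu_0\hbar}{6\pi^2c^3}\,\frac{\lambda^4}{N(\lambda\tau)}, \label{rad}\\
 N(x)&=\int_0^x\coth z\,(\ln\cosh z)^2\,dz. \label{N}
\end{align}
Since $N\simeq x^4/16$ for small $x$ and $N\simeq x^3/3$ for large $x$, the vacuum and classical values are $8\mu_0\hbar/(3\pi^2c^3\tau^4)$ and $\mu_0k_BT/(2\pi c^3\tau^3)$. Each is a valid bound at all temperatures, because $\coth x\geq\max(1,1/x)$. For $V=4\pi R^3/3$ they become:
\begin{align}
 E_R&\geq\frac{16}{9\pi}\,\hbar\,\frac{R^3ct}{(R+ct/2)^4}, \label{ERvac}\\
 E_R&\geq\frac{k_BT\,t}{3}\,\frac{R^3}{(R+ct/2)^3}. \label{ERth}
\end{align}

Equation~(\ref{ERvac}) is comparable to $\hbar$ only when $t$ is close to the light-crossing time. It then falls as $(R/ct)^3$, because $S(\omega)$ vanishes at zero frequency. For $R\to0$ it gives the Landau--Peierls scale with a definite coefficient, $\delta B\geq4.6\times10^{-33}$~T at $t=1$~s. There is no conflict with Ref.~\cite{bohr}, since we estimate a classical parameter and the fluctuations of the operator count as noise. Equation~(\ref{ERth}) shows that the scaling $\delta B\propto t^{-3/2}$ predicted for ferromagnetic gyroscopes \cite{kimball1,ni} is the fastest possible at long times when $T>0$.

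One may object, following Ref.~\cite{mitchell}, that a permanent magnet is never uncorrelated with the field. We therefore also treat an apparatus that has interacted with the field for an arbitrarily long time, with a dipolar signal that is switched on a time $t$ before the end. Equation~(\ref{rad}) survives with a different function $N$, given in Eq.~(\ref{Ninf}). The variance bound for $R\ll ct$ drops by a factor 4 in the classical limit and 11.5 in vacuum. Prior correlations thus change the coefficient but do not remove the limit.

Next, we show how to reach Eq.~(\ref{rad}). We take the sensor of Ref.~\cite{vinante}: a uniformly magnetized rigid sphere of radius $R$, trapped along $x$, which librates by a small angle $\alpha$ about $z$. The only change is that the trap stiffness $\kappa(s)$ depends on time. A bias field $B_x(s)$ contributes $\mu B_x(s)$ to it, with either sign. The Hamiltonian is:
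\begin{equation}
 H=\frac{L^2}{2I}+\frac{\kappa(s)}{2}\alpha^2-\alpha\,(\mu B+\zeta)+H_{\rm bath}, \label{H}
\end{equation}
where $L=I\dot\alpha$ and $\kappa$ includes any static self-energy. The torque $\zeta$ is $\mu$ times the quantized field $B_y$ averaged over the sphere, plus any mechanical bath torque. Eliminating the bath gives the exact quantum Langevin equation \cite{ford}:
\begin{equation}
 I\ddot\alpha+\kappa\alpha=\mu B+\zeta(s)+\int_0^sK(s-s')\,\alpha(s')\,ds'. \label{Langevin}
\end{equation}
Here $\zeta(s)$ evolves freely, and $K(s)=(i/\hbar)[\zeta(s),\zeta(0)]$ accounts for damping and radiation reaction.

Choose a gain $g\geq1$ and a smooth window $w\geq0$ of unit area, supported inside $(0,t)$. Define:
\begin{align}
 u(s)&=t-s+\tfrac12(g-1)\,t^2\,w(s), \label{u}\\
 \kappa(s)&=\frac{1}{u(s)}\left[-I\ddot u(s)+\int_s^tK(s'-s)\,u(s')\,ds'\right]. \label{kappa}
\end{align}
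This stiffness is bounded. Its first term expands the angular wave packet in an inverted potential and then recompresses it. Such loops were proposed for levitated particles by Weiss \textit{et al.} \cite{weiss}, and deriving a trap from a desired trajectory is the method of Ref.~\cite{chen}. The second term cancels the reaction of the bath, in the spirit of the compensating spring of Ref.~\cite{bohr}. The resulting angle is exactly:
\begin{equation}
 \alpha(t)=\alpha(0)+\frac{t\,L(0)}{I}+g\,\frac{t^2}{2I}\left(\mu B+\zeta[w_g]\right), \label{angle}
\end{equation}
where $\zeta[w]=\int w\,\zeta\,ds$, and $w_g=2u/(gt^2)$ is a unit-area window that tends to $w$ for large $g$. The initial conditions propagate as for a free rotor, while the response to a torque is $g$ times larger.

A single angle measurement at time $t$ therefore gives:
\begin{equation}
 \delta B^2=\frac{\Var\zeta[w_g]}{\mu^2}+\frac{4I^2\Delta^2}{g^2\mu^2t^4}, \label{variance}
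\end{equation}
where $\Delta^2$ is the variance of $\alpha(0)+tL(0)/I$ plus the readout imprecision. For $\Delta^2\sim\hbar t/I$ the last term is of order $\delta B_{\rm SQL}^2/g^2$. It vanishes at large $g$ for any finite $\Delta$, so neither ground-state cooling nor a quantum-limited detector is required in principle. That a nonstationary meter can remove the detection noise for a signal of known shape is well established \cite{vyatchanin,khalili}. The feature we need here is that the remaining noise is the free bath torque, averaged with a window of our choice.

The optimal window in Eq.~(\ref{bound}) turns out to be nonnegative, so the protocol can approach it. It changes from $(\tau^2-s^2)^{3/2}$ in vacuum to a parabola at high temperature. Without mechanical loss, the infimum of Eq.~(\ref{variance}) over $w$ and $g$ then satisfies:
\begin{equation}
 1\leq\frac{\delta B^2_{\rm opt}}{\sigma_{\rm rad}^2(t/2+R/c)}\leq\left(1+\frac{2R}{ct}\right)^4. \label{attain}
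\end{equation}
The right-hand side is $1+3\times10^{-7}$ for $R=1$~cm and $t=1$~ms. Within the model of Eq.~(\ref{H}), the ferromagnetic torque sensor is thus optimal among all magnetometers of its size, and Eq.~(\ref{rad}) is sharp for $R\ll ct$. The tipping approximation is not essential, since a modulated cross stiffness cancels the gyroscopic coupling exactly (see Supplemental Material).

In present devices mechanical loss is far larger than radiation damping. We describe it, as in Ref.~\cite{vinante}, by a viscous drag $\Gamma=I\omega_\alpha/Q$, where $Q$ is the quality factor. The torque spectrum is then $2\hbar\Gamma\omega\coth(\hbar\omega/2k_BT)$. For a bath with negligible memory time, initially uncorrelated with the magnet, any control and measurement of the magnet obeys:
\begin{equation}
 \delta B^2\geq\sigma_\Gamma^2=\frac{\hbar\,\Gamma\lambda^2}{\pi\mu^2\,\ln\cosh(\lambda t/2)}. \label{visc}
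\end{equation}
When this bath dominates, the protocol attains Eq.~(\ref{visc}) in the limit of large $g$. The bound interpolates between $8\hbar\Gamma/(\pi\mu^2t^2)$ at $T=0$ and the familiar thermal noise $2k_BT\Gamma/(\mu^2t)$. It contains no term proportional to $\hbar I$, so the SQL is absent. It is the finite-time counterpart of the spectral bounds on force sensing in a thermal bath \cite{absolute}. With both baths present the two lower bounds add, and a single fixed window comes within a factor $8/3$ of their sum at all temperatures.

\begin{table}[t]
\caption{Limits for $t=1$~ms and the advanced configuration of Ref.~\cite{vinante}: $R=30~\mu$m, $\omega_\alpha/2\pi=1.88$~Hz, $Q=10^9$, $T=50$~mK. We take a density of $7430$~kg/m$^3$ \cite{ahrens} and a magnetization $\mu_0M=0.7$~T, which give $\mu=6.3\times10^{-8}$~A\,m$^2$ and $I=3.0\times10^{-19}$~kg\,m$^2$.}
\label{table}
\begin{ruledtabular}
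\begin{tabular}{lcc}
 & $\delta B$ (T) & $E_R/\hbar$\\
\hline
ERL & $1.5\times10^{-12}$ & $1$\\
Mechanical SQL, Eq.~(\ref{SQL}) & $9.8\times10^{-15}$ & $4.1\times10^{-5}$\\
Viscous limit, Eq.~(\ref{visc}) & $3.5\times10^{-17}$ & $5.3\times10^{-10}$\\
Radiation limit, Eq.~(\ref{rad}) & $6.4\times10^{-24}$ & $1.7\times10^{-23}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{table} evaluates these limits for the advanced micromagnet proposed in Ref.~\cite{vinante}. At $t=1$~ms the viscous limit is $8\times10^4$ times below the SQL in $E_R$. With $\Delta^2=\hbar t/I$, a gain $g=10^3$ reduces the detection term to 3\% of this limit. Expansions of similar size, though without recompression, have been observed for the translation of a levitated nanoparticle \cite{tomassi}. The advantage scales as $Q/(Tt^2)$, and is a factor 9 for the demonstrated values $Q=10^7$ and $T=4.2$~K. For $\omega_\alpha t\gtrsim1$ the thermal noise of either configuration is already at least as large as the subresonant SQL, and Eq.~(\ref{visc}) shows that no quantum strategy can remove it.

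The lower bounds do not require linear dynamics, but our proof that they are attained does. As an order-of-magnitude estimate, the angle grows to $g\sqrt{\hbar t/I}$, and the cubic torque of a real trap is negligible when $g^4\hbar t/I\ll1$. This parameter is $3\times10^{-7}$ in the example above. The radiation limit calls for a larger magnet. For $R=1$~cm, $T=300$~K and $t=1$~ms it is $5\times10^{-22}$~T, six orders of magnitude below $\delta B_{\rm SQL}$. A gain $g=3\times10^6$ suffices, and gives $g^4\hbar t/I\approx10^{-5}$. However, one would also need $\Gamma/I\ll10^{-19}$~s$^{-1}$, far beyond present technology, so Eq.~(\ref{attain}) is a statement of principle. Internal magnetic losses and transverse noise of the bias field add to $\zeta$, and the protocol does not suppress them.

The two bounds have different roles in searches for new physics. Equation~(\ref{rad}) concerns true magnetic fields from external sources. An exotic field that couples only to spin can evade it, because a shield can exclude the radiation without excluding the signal. Equation~(\ref{visc}) holds for a torque of any origin, and so gives the best possible resolution of a static exotic torque at given damping and temperature.

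To conclude, the ERL is replaced by an exact limit that depends only on size, duration and temperature. A levitated ferromagnet with a modulated trap goes below the mechanical SQL and, in the ideal linear model, reaches this limit. Once viscous loss dominates, the same protocol remains optimal, and further progress can come only from a larger magnetic moment, weaker damping or a colder bath.

\section*{Supplemental Material}

\setcounter{equation}{0}
\renewcommand{\theequation}{S.\arabic{equation}}

\subsection*{Derivation of the bound on arbitrary measurements}

Let $\xi(s)$ be a Hermitian operator, linear in a free bosonic bath that is in a thermal state, and write $\xi[w]=\int w\,\xi\,ds$. For an open time interval $\mathcal I$ and a known waveform $b(s)$ define:
\begin{equation}
 \sigma^2=\inf_w\frac{\Var\xi[w]}{\left(\int b\,w\,ds\right)^2}, \label{sigma}
\end{equation}
where $w$ is real, smooth and compactly supported in $\mathcal I$. We first show that $\delta B^2\geq\sigma^2$ for any initially uncorrelated sensor whose interaction-picture Hamiltonian involves the bath and $B$ only through $\xi(s)+Bb(s)$, with $s\in\mathcal I$. We may assume $\sigma>0$.

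Represent the thermal state as the vacuum of a doubled set of modes, by writing $a_k=\sqrt{n_k+1}\,c_k+\sqrt{n_k}\,d_k^\dagger$, with $n_k$ the thermal occupation. Each Hermitian linear operator $X$ is then the sum of the creation and annihilation operators of a one-particle vector $v_X$. The symmetrized covariance is $(X,Y)={\rm Re}\langle v_X,v_Y\rangle$. Let $\mathcal H$ be the real closed span of the vectors $v_{\xi[w]}$. By Eq.~(\ref{sigma}), $w\mapsto\int bw\,ds$ extends to a functional of norm $1/\sigma$ on $\mathcal H$. The Riesz theorem gives $v\in\mathcal H$ with:
\begin{equation}
 {\rm Re}\langle v_{\xi[w]},v\rangle=\int b\,w\,ds,\qquad\|v\|=1/\sigma. \label{Riesz}
\end{equation}
The displacement operator $D_B$ of amplitude $Bv/2$ acts as $D_B^\dagger XD_B=X+B\,{\rm Re}\langle v_X,v\rangle$. It therefore shifts $\xi(s)$ by $Bb(s)$ throughout $\mathcal I$.

Intermediate measurements and feedback can be included in a unitary evolution $U_B$ by enlarging the sensor. The shift implies $U_B=D_B^\dagger U_0D_B$. Since $D_B$ commutes with the final measurement on the sensor, the outcome statistics are those of a $B$-independent measurement on the coherent state $D_B|0\rangle$. This state has quantum Fisher information $4\|v/2\|^2=1/\sigma^2$. The quantum Cram\'er--Rao inequality \cite{braunstein} gives $\delta B^2\geq\sigma^2$.

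A general magnetometer couples to the field everywhere in the sphere. In the Coulomb gauge its Hamiltonian is a functional of $\bm A(\bm x,s)+\frac12B\hat{\bm y}\times\bm x$ for $r=|\bm x|<R$, with $\bm A$ the quantized transverse potential. We take $\xi(s)=B_y(\bm0,s)$, the quantized field at the center, and show that the same displacement reproduces the signal in the whole sphere.

In the thermal state, the covariance $(A_i(\bm x,s),A_j(\bm x',s'))$ is an isotropic superposition of the terms $(\delta_{ij}-\hat k_i\hat k_j)\cos[\bm k\cdot(\bm x-\bm x')-\omega(s-s')]$. Take the curl at $\bm x'=0$, and use the angular average $\overline{\hat{\bm k}\sin(\bm k\cdot\bm x)}=\hat{\bm x}\,j_1(kr)$, with $j_1$ the spherical Bessel function. This gives:
\begin{align}
 (\bm A(\bm x,s),\xi(s'))=\frac{\hat{\bm y}\times\bm x}{2}\int_0^\infty&\frac{d\omega}{2\pi}\,S(\omega)\,\frac{3j_1(kr)}{kr}\nonumber\\
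 &\times\cos\omega(s-s'). \label{cross}
\end{align}
The factor $3j_1(kr)/(kr)$ is the Fourier transform of the unit-area parabola:
\begin{equation}
 p_r(s)=\frac{3c}{4r}\left(1-\frac{c^2s^2}{r^2}\right),\qquad|s|<r/c,
\end{equation}
extended by zero. Let $X=\int\bm j\cdot\bm A\,d^3x\,ds$, with $\bm j$ smooth and supported in $r<R$, $0<s<t$, and define:
\begin{equation}
 w_j(s')=\frac12\int\bm j\cdot(\hat{\bm y}\times\bm x)\,p_r(s-s')\,d^3x\,ds.
\end{equation}
This window is supported in $\mathcal I=(-R/c,\,t+R/c)$. By Eq.~(\ref{cross}), $X$ and $\xi[w_j]$ have the same covariance with every $\xi[w]$. Hence $v_X-v_{\xi[w_j]}$ is orthogonal to $\mathcal H$, and $D_B$ shifts $X$ by $B\int b\,w_j\,ds$. Equivalently, it adds to $\bm A$ the dipole wave:
\begin{equation}
 \tfrac12B\,\hat{\bm y}\times\bm x\;(p_r*b)(s), \label{dipole}
\end{equation}
where $*$ denotes convolution. For $b=1$ this is exactly the potential of the signal. Thus $U_B=D_B^\dagger U_0D_B$ again holds, and Eq.~(\ref{bound}) follows because $\mathcal I$ has length $2\tau$.

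For the magnet of Eq.~(\ref{H}) we apply the first argument to $\zeta/\mu$. The volume average of the free field is $p_R*\xi$. We regularize the viscous bath in the same way, convolving its torque with a smooth nonnegative function of unit area supported in $[-\eta,\eta]$. These convolutions preserve the area of a window and enlarge its half-length by at most $R/c$ and $\eta$. The two baths are independent, so their variances add, and:
\begin{equation}
 \delta B^2\geq\sigma_{\rm rad}^2(t/2+R/c)+\sigma_\Gamma^2(t/2+\eta). \label{sum}
\end{equation}
Here $\sigma_\Gamma^2(\tau)$ is Eq.~(\ref{bound}) with $S$ replaced by the viscous torque spectrum divided by $\mu^2$. Equation~(\ref{visc}) refers to $\eta\to0$.

\subsection*{Evaluation of the minimum variance}

Both variances are expressed by the form:
\begin{equation}
 \mathcal Q[f]=\int_0^\infty\omega\coth\frac{\pi\omega}{2\lambda}\,|\tilde f(\omega)|^2\,d\omega.
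\end{equation}
The viscous field variance is $(\hbar\Gamma/\pi\mu^2)\,\mathcal Q[w]$, and the radiative one is $(\mu_0\hbar/6\pi^2c^3)\,\mathcal Q[\dot w]$. We take $\lambda>0$; for $\lambda=0$ the same steps apply with $y=s$ below. The standard integral
\begin{equation}
 \omega\coth\frac{\pi\omega}{2\lambda}=\frac{2\lambda}{\pi}+\frac{\lambda^2}{\pi}\int_{-\infty}^\infty\frac{1-\cos\omega s}{\sinh^2\lambda s}\,ds
\end{equation}
and Parseval's identity give:
\begin{equation}
 \mathcal Q[f]=2\lambda\int f^2ds+\frac{\lambda^2}{2}\iint\frac{[f(s)-f(s')]^2}{\sinh^2\lambda(s-s')}\,ds\,ds'.
\end{equation}
We now use the map $y=\tanh\lambda s$, familiar from conformal field theory, and set $f=0$ for $|y|\geq1$. Then:
\begin{equation}
 \mathcal Q[f]=\frac12\iint_{\mathbb R^2}\frac{[f(y)-f(y')]^2}{(y-y')^2}\,dy\,dy'. \label{Douglas}
\end{equation}
Indeed, the square $|y|,|y'|<1$ reproduces the double integral, and the rest contributes $\int2f^2dy/(1-y^2)=2\lambda\int f^2ds$.

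Equation~(\ref{Douglas}) is $\pi$ times the Dirichlet integral of the harmonic extension of $f$ to the upper half plane. Let $f$ vanish for $|s|\geq\tau$. Put $a=\tanh\lambda\tau$ and $y=a\cos\theta$, and expand $f=\sum_{n\geq1}f_n\sin n\theta$. The map $a\cosh(\rho+i\theta)$ takes the half strip $\rho>0$, $0<\theta<\pi$ conformally onto the half plane, and the extension is $\sum f_ne^{-n\rho}\sin n\theta$. Therefore $\mathcal Q[f]=(\pi^2/2)\sum nf_n^2$. For a function $\phi(s)=\sum_{n\geq0}\phi_n\cos n\theta$ we have $\int f\dot\phi\,ds=(\pi/2)\sum nf_n\phi_n$. The Cauchy--Schwarz inequality gives:
\begin{equation}
 \max_f\frac{\left(\int f\dot\phi\,ds\right)^2}{\mathcal Q[f]}=\frac12\sum_{n\geq1}n\,\phi_n^2, \label{CS}
\end{equation}
attained at $f_n=\phi_n$.

For the viscous bath we take $f=w$ and $\phi=s$. With $x=\lambda\tau$ and $q=\tanh(x/2)$ one has $a=2q/(1+q^2)$, and:
\begin{equation}
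 \lambda s=\artanh(a\cos\theta)=2\sum_{n\ \rm odd}\frac{q^n}{n}\cos n\theta. \label{series}
\end{equation}
Since $2\sum_{n\ \rm odd}q^{2n}/n=\ln\cosh x$, Eq.~(\ref{CS}) equals $\lambda^{-2}\ln\cosh x$. This proves Eq.~(\ref{visc}). Summing the sine series gives the optimal window, $w\propto\arccos(\cosh\lambda s/\cosh\lambda\tau)\geq0$.

For radiation we take $f=-\dot w$, so that $\int w\,ds=\int sf\,ds$ and $\phi=s^2/2$. The maximizer in Eq.~(\ref{CS}) is odd in $s$, so it satisfies the extra constraint $\int f\,ds=0$. Write $P=\frac12\artanh^2(a\cos\theta)=\sum c_n\cos n\theta$, where only even $n$ occur. Equation~(\ref{CS}) equals $N/\lambda^4$ with $N=\frac12\sum nc_n^2$. The coefficients decay exponentially, so we may differentiate termwise. We use $a\,\partial_aP=-\cot\theta\,\partial_\theta P$ and, for even $n\geq2$:
\begin{equation}
 \sin n\theta\cot\theta=1+2\sum_{\substack{0<m<n\\ m\ \rm even}}\cos m\theta+\cos n\theta.
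\end{equation}
Comparing coefficients gives $a\,\partial_ac_0=\sum nc_n$ and $a\,\partial_ac_m=mc_m+2\sum_{n>m}nc_n$ for even $m\geq2$. Hence:
\begin{equation}
 a\,\partial_aN=\Big(\sum_nnc_n\Big)^2=(a\,\partial_ac_0)^2.
\end{equation}
Equation~(\ref{series}) gives $c_0=\sum_{n\ \rm odd}q^{2n}/n^2$, so $q\,\partial_qc_0=\ln\cosh x$. Moreover $d\ln q/dx=1/\sinh x$ and $d\ln a/dx=1/(\sinh x\cosh x)$. It follows that $a\,\partial_ac_0=\cosh x\,\ln\cosh x$, and $dN/dx=\coth x\,(\ln\cosh x)^2$. With $N(0)=0$ this proves Eqs.~(\ref{rad}) and (\ref{N}).

As a check, $N=(x^4/16)(1-x^4/120+\dots)$. The leading thermal correction to $\sigma_{\rm rad}^2$ is then $\mu_0\hbar\lambda^4/(45\pi^2c^3)$, which is the Stefan--Boltzmann value of $\langle B_y^2\rangle$.

To see that the optimal radiative window is nonnegative, fold Eq.~(\ref{Douglas}) for odd $f$ onto $y,y'>0$. The only term that depends on the sign of $f$ is $-2f(y)f(y')[(y-y')^{-2}-(y+y')^{-2}]$, and the bracket is positive. Replacing $f$ by ${\rm sgn}(s)|f|$ thus does not increase $\mathcal Q$, and does not decrease $|\int sf\,ds|$. We may therefore take $f\geq0$ for $s>0$, and then $w=\int_s^\tau f\,ds'\geq0$.

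Finally, for fixed bounded support the two variances are equivalent to the squared Sobolev norms of order $1/2$ and $3/2$. A slight contraction of the support, followed by convolution with a narrow positive bump, converges in these norms. Both minima are therefore approached by smooth nonnegative windows supported inside $(-\tau,\tau)$.

\subsection*{Sensors that are permanently coupled to the field}

Let the apparatus start interacting with the field at any time in the past. Let the signal be the wave of Eq.~(\ref{dipole}), with $b$ a unit step at $s=0$. Its front enters the sphere at $s=-R/c$ and leaves a uniform field $B$ behind it. If the measurement ends a time $t$ after the front enters, the derivation above applies with $\mathcal I=(-\infty,t)$. We must then bound $(\int_0^tsf\,ds)^2/\mathcal Q[f]$ for $f=-\dot w$.

We use a Wiener--Hopf factorization. The function $\ell(s)=(e^{2\lambda s}-1)^{-1/2}$, $s>0$, has the Laplace transform:
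\begin{equation}
 \hat\ell(z)=\frac{\sqrt\pi}{2\lambda}\,\frac{\Gamma_{\rm E}(1/2+z/2\lambda)}{\Gamma_{\rm E}(1+z/2\lambda)},
\end{equation}
where $\Gamma_{\rm E}$ is Euler's gamma function. The reflection formula gives $\omega\coth(\pi\omega/2\lambda)=\pi/(2\lambda|\hat\ell(i\omega)|^2)$. For ${\rm Re}\,z\geq0$, $1/\hat\ell$ is analytic and grows as $|z|^{1/2}$. By the Paley--Wiener theorem, $f(s)=\int_s^\infty\ell(s'-s)h(s')\,ds'$ for a square-integrable $h$ that vanishes after $t$. Then $\mathcal Q[f]=(\pi^2/2\lambda)\int h^2ds$. Since $\int_0^s\ell\,ds'=\lambda^{-1}\arccos e^{-\lambda s}$, we also have:
\begin{equation}
 \int_0^tsf\,ds=\frac{1}{\lambda^2}\int_0^th(s)\int_0^{\lambda s}\arccos e^{-z}\,dz\,ds.
\end{equation}
The Cauchy--Schwarz inequality now shows that $\delta B^2$ is bounded below by Eq.~(\ref{rad}) with $N(\lambda\tau)$ replaced by $N_\infty(\lambda t)$, where:
\begin{equation}
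 N_\infty(x)=\frac{2}{\pi^2}\int_0^x\left(\int_0^{x'}\arccos e^{-z}\,dz\right)^2dx'. \label{Ninf}
\end{equation}
The vacuum case follows by letting $\lambda\to0$. The limits of $N_\infty(x)$ are $4x^4/9\pi^2$ and $x^3/6$, against $x^4/256$ and $x^3/24$ for $N(x/2)$. Their ratios, $1024/9\pi^2\approx11.5$ and $4$, are the factors quoted in the main text.

\subsection*{Derivation of the response of the modulated magnet}

The kernel $K$ is bounded. Its radiative part is proportional to the third derivative of $p_R*p_R$, and its viscous part is smooth. The function $u$ is positive for $s<t$. Near $s=t$ it equals $t-s$, so that $\ddot u=0$ and the integral in Eq.~(\ref{kappa}) is $O((t-s)^2)$. Hence $\kappa$ is bounded.

Multiply Eq.~(\ref{Langevin}) by $u$, integrate twice by parts, and exchange the order of integration in the memory term:
\begin{align}
 &\Big[uL-I\dot u\,\alpha\Big]_0^t-\int_0^tu\,(\mu B+\zeta)\,ds\nonumber\\
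 &=-\int_0^t\alpha\left[I\ddot u+\kappa u-\int_s^tK(s'-s)\,u(s')\,ds'\right]ds. \label{adjoint}
\end{align}
The right-hand side vanishes by Eq.~(\ref{kappa}). Inserting $u(0)=t$, $u(t)=0$, $\dot u(0)=\dot u(t)=-1$ and $\int u\,ds=gt^2/2$ gives Eq.~(\ref{angle}). We take the initial state and the readout error to have zero mean and to be uncorrelated with each other and with the bath. The measured angle times $2I/(g\mu t^2)$ is then an unbiased estimator of $B$, with the variance of Eq.~(\ref{variance}).

The spectrum of $\zeta$ is bounded, and $w_g\to w$ in $L^2$, so $\Var\zeta[w_g]\to\Var\zeta[w]$. Convolution with a nonnegative unit-area function does not increase a variance. Using the nonnegative windows found above, we obtain $\delta B_{\rm opt}^2\leq\sigma_{\rm rad}^2(t/2)$ for radiation alone, and $\delta B_{\rm opt}^2\leq\sigma_\Gamma^2(t/2)$ for the viscous bath alone. Rescaling $s$ in Eq.~(\ref{bound}) shows that $\tau^4\sigma_{\rm rad}^2(\tau)$ is nondecreasing in $\tau$. Together with the lower bound this proves Eq.~(\ref{attain}).

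When both baths matter, we use $w\propto(\tau^2-s^2)^{3/2}$ with $\tau=t/2$, shifted to the measurement interval. Its transform is $8J_2(\omega\tau)/(\omega\tau)^2$. For the vacuum and classical radiative spectra its variance exceeds the minimum by factors $1$ and $512/45\pi^2$. For the viscous spectra the factors are $4/3$ and $4096/315\pi^2$. None exceeds $4/3$. Since $\max(1,1/x)\leq\coth x\leq1+1/x$, the total variance is at most $\frac83[\sigma_{\rm rad}^2(t/2)+\sigma_\Gamma^2(t/2)]$. For $R/c,\eta\ll t$ this is $8/3$ times the bound in Eq.~(\ref{sum}).

Lastly, we restore the gyroscopic coupling to the second librational angle $\beta$. It adds $I\omega_I\dot\beta$ to the left-hand side of Eq.~(\ref{Langevin}), where $\omega_I$ is the Einstein--de Haas frequency \cite{vinante}. Take $u=1+(g-1)\,t\,w$ in Eq.~(\ref{kappa}), and add to the trap a potential $\kappa_\times\alpha\beta$ with $\kappa_\times=I\omega_I\dot u/u$. The new terms in Eq.~(\ref{adjoint}) combine into the total derivative of $I\omega_Iu\beta$. The total angular momentum $J_z=L+I\omega_I\beta$ therefore obeys:
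\begin{equation}
 J_z(t)=J_z(0)+\int_0^tu\,(\mu B+\zeta)\,ds,
\end{equation}
with $\int u\,ds=gt$. A final measurement of $J_z$ with any finite imprecision gives the same limits as $g\to\infty$, for every value of $\omega_It$.

\end{document}
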